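\documentclass{article}
\usepackage{amsmath,amssymb,latexsym,hyperref}
\title{A short proof that the homological dimensions of the Fr\'echet algebra
of smooth functions on a manifold equal the dimension of the manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\db}{db}
\newcommand{\hd}[1]{{}_{#1}\mathrm{dh}\,}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Ci}{C^\infty}
\newcommand{\CM}{C^\infty(\M)}
\newcommand{\CN}{C^\infty(\N)}
\newcommand{\prot}{\mathbin{\widehat\otimes}}
\newcommand{\vtl}{\vartriangleleft}
\newcommand{\vtr}{\vartriangleright}

\begin{document}
\maketitle

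This note gives a short proof of the following theorem of
Ogneva~\cite{og86,og14}.

\begin{thm}\label{t1}
Let $\M$ be a smooth real manifold of dimension $m$. In the homology theory
of locally convex algebras, the small global dimension, the global dimension
and the bidimension of the Fr\'echet algebra $\CM$ satisfy
\[
\ds\CM=\dg\CM=\db\CM=m.
\]
\end{thm}

For open subsets of $\R^m$ the bidimension was found by Taylor~\cite{tay}
with the help of a Koszul resolution. Ogneva's proof of the general case uses
Koszul resolutions in charts and Taylor's results on their admissibility. It
then joins the local estimates along a \v{C}ech complex, whose length is
controlled by the theorem on the covering dimension of a manifold. Another
approach, which goes back to Connes' computation of Hochschild
cohomology~\cite{con} (see also~\cite{pfl}), is to build a Koszul complex from
vector bundles near the diagonal of $\M\times\M$. Pirkovskii~\cite{pir00}
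proved, more generally, that the module of smooth functions on a closed
submanifold has homological dimension equal to the codimension. According to
the account in~\cite{pir12}, which is our only source for that proof, it rests
on the softness of the sheaf of smooth functions.

The proof below uses no Koszul complex, \v{C}ech complex, dimension theory,
tubular neighbourhood or vector bundle. It consists of two splittings, each
used twice. The first comes from a partition of unity (Section~2). It provides
the projective modules we need, and it also exhibits $\CM$ as a \emph{retract}
of a product of local modules, so that nothing has to be glued. The second is
division by one coordinate (Section~3). It gives a short exact sequence from
which both the lower and the upper estimate are read off.

The separate devices are not new. Partitions with $\sum\psi_i^2=1$ are familiar
from the proof of the Serre--Swan theorem. Removing one variable at a time is
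the classical argument for regular sequences (cf.~\cite[Chapter~4]{wei}), and
the division operator is Hadamard's; it is used in~\cite{og14} as well. The
projectivity of $\Ci(V)$ is due to Ogneva when the open set $V$ lies in a chart,
and is stated for every open $V$ in~\cite[Theorem~5.3]{ap}; here it is obtained
by a different argument from hers. The plan of testing the lower estimate on a
point and the upper estimate on the diagonal is also Ogneva's. No lemma of
these papers is assumed.

\medskip

1. We fix the conventions and list the general facts to be used. Manifolds
are nonempty, Hausdorff and second countable; they need not be compact,
connected or orientable. Functions are complex-valued, and $\CN$ has the
topology of uniform convergence of all derivatives on compact subsets of charts.
Modules over a unital Fr\'echet algebra $A$ are unital, complete, Hausdorff and
locally convex, with jointly continuous action, and morphisms are continuous.
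The argument is word for word the same if only Fr\'echet modules are allowed.

A short exact sequence of modules is \emph{admissible} if it splits by
continuous linear maps. Projective modules, resolutions and the groups
${}_A\Ext^j$ are taken relative to such sequences, and $\hd{A}X$ is the least
length of a projective resolution of $X$. The numbers $\dg A$ and $\ds A$ are
the suprema of $\hd{A}X$ over all modules and over all finite-dimensional
modules, and $\db A=\hd{A^e}A$, where $A^e=A\prot A^{op}$. A module $X$ is a
\emph{retract} of $X'$ if there are morphisms $\rho\colon X\to X'$ and
$\pi\colon X'\to X$ with $\pi\rho=1$.

The following formal properties hold for every $A$~\cite[Chapter~III]{helem}.
\begin{itemize}
\item[(a)] Free modules $A\prot E$ and their retracts are projective.
\item[(b)] $\hd{A}X\le d$ if and only if ${}_A\Ext^j(X,Y)=0$ for all $j>d$
and all $Y$. In particular, passing to a retract does not increase $\hd{A}$.
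\item[(c)] An admissible short exact sequence induces a long exact sequence
of the groups ${}_A\Ext^j(\,\cdot\,,Y)$.
\item[(d)] $\ds A\le\dg A\le\db A$.
\end{itemize}
We also use Grothendieck's isomorphism
$\Ci(\N_1)\prot\Ci(\N_2)\simeq\Ci(\N_1\times\N_2)$, valid for any two
manifolds~\cite[Chapitre~II, \S3]{groth}. It identifies the algebra $\CM^e$ with
$\Ci(\M\times\M)$. Taking for $\N_2$ a countable discrete set $J$, we see also
that the Cartesian power $\CN^J$ is a free $\CN$-module. Here and below,
countable sets may be finite.

\medskip

2. Let $\N$ be a manifold. For each open $V\subset\N$, pointwise multiplication
makes $\Ci(V)$ a $\CN$-module.

\begin{thm}\label{t2}
Let $V\subset\N$ be open, and let $\U$ be a collection of open subsets of $\N$
whose union contains $V$. Then the $\CN$-module $\Ci(V)$ is a retract of
$\prod_{i\in I}\Ci(U_i)$ for some countable family $(U_i)_{i\in I}$ of members
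of $\U$, repetitions being allowed.
\end{thm}

$\vtl$ Choose a countable, locally finite, smooth partition of unity
$(\varphi_i)_{i\in I}$ on $V$ such that each $\varphi_i$ has compact support
contained in $V\cap U_i$ for some $U_i\in\U$. Put
$\psi_i=\varphi_i\,(\sum_j\varphi_j^2)^{-1/2}$, so that $\sum_i\psi_i^2=1$ on $V$.
The support of $\psi_i$ is compact in $V\cap U_i$. Hence multiplication by
$\psi_i$, followed by extension by zero, defines morphisms
$\Ci(V)\to\Ci(U_i)$ and $\Ci(U_i)\to\Ci(V)$. Set
\[
\rho f=(\psi_i f)_{i\in I},\qquad
\pi\bigl((g_i)_{i\in I}\bigr)=\sum_{i\in I}\psi_i g_i .
\]
A compact subset of $V$ meets only finitely many of the supports, so $\pi$ is
well defined and continuous. Thus $\rho$ and $\pi$ are morphisms, and
$\pi\rho f=\sum_i\psi_i^2f=f$. $\vtr$

\begin{cor}\label{c1}
For every countable family of open sets $V_l\subset\N$, the $\CN$-module
$\prod_l\Ci(V_l)$ is projective.
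\end{cor}

$\vtl$ By Theorem~\ref{t2} with $\U=\{\N\}$, each $\Ci(V_l)$ is a retract of a
countable power $\CN^{I_l}$. The product is therefore a retract of the free
module $\CN^J$, where $J$ is the disjoint union of the sets $I_l$. $\vtr$

\medskip

3. Let $n=\dim\N$, and let $\kappa_i\colon\R^n\to\N$, $i\in I$, be a countable
family of diffeomorphisms onto open subsets of $\N$. We regard $\R^k$ as the
subspace $x_{k+1}=\dots=x_n=0$ of $\R^n$. For $0\le k\le n$ consider the
Fr\'echet $\CN$-module
\begin{equation}\label{f1}
X_k=\prod_{i\in I}\Ci(\R^k),\qquad
(a\cdot f)_i(x)=a(\kappa_i(x))\,f_i(x).
\end{equation}
For $k\ge1$, let $T_k$ be multiplication by $x_k$ and let $R_k$ be restriction
to $\R^{k-1}$, both applied in every factor. They are morphisms of modules.

\begin{thm}\label{t3}
For $1\le k\le n$ the sequence
\begin{equation}\label{f2}
0\to X_k\xrightarrow{T_k}X_k\xrightarrow{R_k}X_{k-1}\to0
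\end{equation}
is exact and admissible.
\end{thm}

$\vtl$ Write $x=(x',x_k)\in\R^{k-1}\times\R$. Define continuous linear maps
$E\colon X_{k-1}\to X_k$ and $S\colon X_k\to X_k$, in every factor, by
\[
(Eg)(x',x_k)=g(x'),\qquad
(Sf)(x',x_k)=\int_0^1(\partial_kf)(x',tx_k)\,dt .
\]
Clearly $R_kT_k=0$ and $R_kE=1$. Integrating the $t$-derivatives of
$f(x',tx_k)$ and of $tf(x',tx_k)$ over $[0,1]$ gives, respectively,
$T_kS+ER_k=1$ and $ST_k=1$. These identities say that $S$ and $E$
split~(\ref{f2}). $\vtr$

\medskip

By (c), for every $\CN$-module $Y$ and every $j\ge0$ we obtain an exact sequence
(we omit the algebra from the notation)
\begin{equation}\label{f3}
\Ext^j(X_k,Y)\xrightarrow{T_k^*}\Ext^j(X_k,Y)\xrightarrow{\delta}
\Ext^{j+1}(X_{k-1},Y)\to\Ext^{j+1}(X_k,Y).
\end{equation}
Its left half yields the lower estimate. For $p\in\M$, let $\C_p$ denote the
space $\C$ on which $a\in\CM$ acts as the scalar $a(p)$.

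\begin{prop}\label{p1}
${}_{\CM}\Ext^m(\C_p,\C_p)\ne0$. Hence $\ds\CM\ge m$.
\end{prop}

$\vtl$ In~(\ref{f1}) take $\N=\M$ and a single map $\kappa$ with $\kappa(0)=p$.
Then $X_0=\C_p$. Put $Y=\C_p$ in~(\ref{f3}); we claim that $T_k^*=0$.

Since $\CM$ is commutative, multiplication by $a\in\CM$ is an endomorphism $L_a$
of $X_k$. It lifts to multiplication by $a$ on a projective resolution of $X_k$,
and any morphism $\alpha$ into $\C_p$ satisfies
$\alpha(a\cdot z)=a(p)\alpha(z)$. So $L_a$ induces the scalar $a(p)$ on
$\Ext^j(X_k,\C_p)$. Choose a compactly supported $u\in\Ci(\R^m)$ with $u(0)=1$.
Let $a,b\in\CM$ vanish outside $\kappa(\R^m)$ and satisfy $a\circ\kappa=u$ and
$b\circ\kappa=x_ku$. Then $L_b=L_aT_k$, $a(p)=1$ and $b(p)=0$, whence
$T_k^*=T_k^*L_a^*=L_b^*=0$.

Consequently all the maps $\delta$ are injective, and we have a chain of
injections
\[
\Ext^0(X_m,\C_p)\hookrightarrow\Ext^1(X_{m-1},\C_p)\hookrightarrow\dots
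\hookrightarrow\Ext^m(X_0,\C_p).
\]
The first group is the space of morphisms $X_m\to\C_p$, which contains the
nonzero map $f\mapsto f(0)$. So the last group is nonzero, and
$\hd{\CM}\C_p\ge m$ by~(b). $\vtr$

\medskip

4. We return to an arbitrary $\N$ and an arbitrary countable family
$(\kappa_i)$. The right half of~(\ref{f3}) yields the local upper estimate.

\begin{prop}\label{p2}
$\hd{\CN}X_k\le n-k$ for $0\le k\le n$.
\end{prop}

$\vtl$ We use descending induction on $k$. The module
$X_n\simeq\prod_i\Ci(\kappa_i(\R^n))$ is projective by Corollary~\ref{c1}.
Suppose that the estimate holds for some $k\ge1$. For $j>n-k$ the second and
fourth terms of~(\ref{f3}) vanish, and hence so does the third. By~(b),
$\hd{\CN}X_{k-1}\le n-k+1$. $\vtr$

\medskip

5. A second application of Theorem~\ref{t2} makes this estimate global.

\begin{thm}\label{t4}
$\db\CM\le m$.
\end{thm}

$\vtl$ Apply Theorem~\ref{t2} to $V=\N=\M$ and to the collection of all open
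sets diffeomorphic to $\R^m$. We obtain countably many diffeomorphisms
$\sigma_i\colon\R^m\to U_i\subset\M$ such that $\CM$ is a retract of the
$\CM$-module $X=\prod_i\Ci(U_i)$. The algebra $\CM^e=\Ci(\M\times\M)$ acts on
$\CM$ through the homomorphism $\Ci(\M\times\M)\to\CM$ of restriction to the
diagonal. Let it act on $X$ through the same homomorphism. Then $\CM$ is a
retract of $X$ over $\CM^e$ as well.

Now take $\N=\M\times\M$ and $n=2m$ in~(\ref{f1}), with
\[
\kappa_i(x,y)=(\sigma_i(x),\sigma_i(x+y)),\qquad x,y\in\R^m .
\]
This is a diffeomorphism of $\R^{2m}$ onto $U_i\times U_i$, and
$\kappa_i(x,0)=(\sigma_i(x),\sigma_i(x))$. Hence
$(g_i)\mapsto(g_i\circ\sigma_i)$ is an isomorphism of $\CM^e$-modules from $X$
onto $X_m$. By (b) and Proposition~\ref{p2},
\[
\hd{\CM^e}\CM\le\hd{\CM^e}X_m\le2m-m=m.\quad\vtr
\]

\medskip

Proposition~\ref{p1}, property (d) and Theorem~\ref{t4} give
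\[
m\le\ds\CM\le\dg\CM\le\db\CM\le m,
\]
which proves Theorem~\ref{t1}.

\end{document}
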